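# Surface Counterterms and Mass Generation between Neumann Plates beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the one-component $\lambda\varphi^4$ theory at temperature $\beta^{-1}$ between two Neumann plates a distance $L$ apart, without expanding in the coupling constant. In three dimensions, at weak effective coupling, we prove that the bulk mass counterterm and one surface counterterm suffice to give non-Gaussian continuum limits. The surface counterterm is linear in $\lambda$, and neither counterterm depends on $\beta$ or $L$. The screening mass is given, with a controlled error, by a gap equation in which the tadpole is averaged across the slab. A massless field in a thin slab acquires a mass at every temperature, and at zero temperature this mass is expressed through the Lambert function. In four dimensions, for lattice spacings $a$ with $1\ll L/a\le\lambda^{-1/2+\theta}$, we obtain the screening mass in terms of the Lambert and Dedekind functions. In these regimes resummation solves the infrared problem, although translational invariance is broken.

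## 1 Introduction

Since Casimir's work [1], a field confined by two parallel plates has been the standard example of a quantum system modified by boundaries. If the field interacts with itself, two difficulties arise. The plates produce new ultraviolet divergences, and with Neumann conditions they leave a zero mode which makes the massless expansion infrared divergent.

The first difficulty is well understood in perturbation theory. Surface counterterms were analysed by Symanzik [2] and by Diehl and Dietrich [3]. Borji and Kopper [4] proved all-order renormalizability of the massive theory on a half-space, and Ivanov [5] treated three-dimensional manifolds with boundary as formal series. Beyond perturbation theory, Gerencsér and Hairer [6] found a logarithmic boundary renormalization for the dynamical $\Phi^4_3$ equation in a cube, locally in time. Barashkov and Gunaratnam [7] studied $\varphi^4_3$ on cylinders with prescribed boundary values.

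The second difficulty is less settled. Without boundaries one resums the thermal mass [8]. De Albuquerque and Cavalcanti [9] carried out resummations for Dirichlet and periodic conditions, and noted that the massless Neumann tadpole is infrared divergent in three dimensions. Diehl, Grüneberg and Shpot [10] gave the Neumann zero mode a size-dependent mass within the expansion around four dimensions. These calculations have no bounds on their remainders. Svaiter [11] computed the one-loop surface divergences at finite temperature. Because the tadpole depends on position, he concluded that a thermal or size-dependent mass has no clear meaning and that resummation cannot cure the Neumann problem.

The purpose of this paper is to replace the one-loop analysis of Ref. [11] by estimates on the full functional integral. We show that a size-dependent mass does exist and that a resummation computes it. We know of no earlier non-perturbative proof of mass generation between Neumann plates.

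Our method extends that of Brydges, Fröhlich and Sokal [12, 13], who combined skeleton inequalities, the Dyson–Schwinger equation and a continuity argument to construct the massive, translation invariant theory. Two new ingredients are needed. The first is a treatment of the non-integrable surface tadpole. The second is a set of estimates that remain uniform as the slab becomes effectively two- or one-dimensional. We also integrate the Lebowitz inequality with respect to the bare mass, an idea that goes back to Glimm and Jaffe [14].

In section 2 we define the model and state the results. In section 3 we bound the Schwinger functions under general hypotheses. In section 4 we verify these hypotheses in three dimensions, and in section 5 we treat the massless field in three and four dimensions. Section 6 contains the conclusions. We use $\hbar=c=k_B=1$, and $A\lesssim B$ means $A\le CB$ with $C$ independent of the cutoffs and the physical parameters.

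## 2 General formalism and the finite temperature gap equation

Let $d=3$ or $4$, and write $x=(\tau,x_1,\dots,x_{d-2},z)$. The slab $\Lambda$ is a lattice of spacing $a$, with period $\beta$ in $\tau$, period $\ell$ in each $x_i$, and $z\in\{a/2,3a/2,\dots,L-a/2\}$. The lengths $\beta,\ell,L$ are rounded to even multiples of $a$. When $\beta=\infty$ we give $\tau$ the period $\ell$. Integrals denote Riemann sums, $\nabla$ is the lattice gradient, and $|x|$ is the periodic maximum norm.

The weight of a configuration is $e^{-A}$, where

$$A=\int_\Lambda\Big(\tfrac12\varphi(-\Delta\varphi)+\tfrac12w\varphi^2+\frac{\lambda}{4!}\varphi^4\Big),\qquad w=m^2+\delta m^2+\frac{\delta c}{a}\mathbf 1_\partial .\tag{1}$$

Here $\lambda>0$ and $m^2\in\mathbb R$. No bond crosses a plate, so $\Delta$ is the Neumann Laplacian. The function $\mathbf 1_\partial$ is the indicator of the two boundary layers.

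Let $q_t(x)$ be the heat kernel on $a\mathbb Z$, and $q_t^b(x)$ its periodization with period $b$. An omitted argument means $x=0$. The total weight of the odd sites is $o_t=\frac12(1-e^{-4t/a^2})$. The counterterms are

$$\delta m^2=-\frac\lambda2\int_0^\infty q_t^d\,dt+\mathbf 1_{d=3}\frac{\lambda^2}{96\pi^2}\ln\frac1{a\lambda},\qquad
\delta c=-\frac\lambda4\int_0^\infty e^{-\mu^2t}q_t^{d-1}o_t\,dt .\tag{2}$$

In $d=4$ we take $\mu=0$. In $d=3$ we take $\mu>0$, and then $\delta c=-\frac{\lambda}{16\pi}\ln\frac1{a\mu}+O(\lambda)$. Changing $\mu$ adds a finite Robin term, so $\mu$ labels the renormalized boundary condition. We call the field massless when $m^2=0$.

Write $S(x,y)=\langle\varphi(x)\varphi(y)\rangle$, and let $U_4$ be the connected four-point function. We use the following known inequalities [12, 15]. They hold for finite ferromagnetic $\varphi^4$ lattices with any real quadratic coefficient $w(x)$.

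* *Griffiths:* the moments are non-negative and decrease when $w$ increases.
* *Gaussian:* every even moment is at most the Wick sum formed with $S$.
* *Lebowitz and skeleton:* with $\mathcal T=\int\prod_{i=1}^4S(y_i,u)\,du$, one has $U_4(y_1,\dots,y_4)\le0$ and

$$0\le U_4+\lambda\mathcal T\le\frac{\lambda^2}2\sum_{3\text{ pairings}}\iint S(y_1,u)S(y_2,u)S(u,u')^2S(u',y_3)S(u',y_4)\,du\,du'.\tag{3}$$

We also need heat kernel bounds. Put $\sigma=\max(a,\sqrt t)$. Shifting the contour of the Fourier integral by $iK/\sigma$ gives, for any fixed $K$ and $j$,

$$|\nabla^jq_t(x)|\lesssim\sigma^{-1-j}e^{-K|x|/\sigma},\qquad
|\nabla^jq^b_t(x)|\lesssim\frac{\sigma^{-j}e^{-K|x|/\sigma}}{\min(\sigma,b)} .\tag{4}$$

The first bound also gives $0\le q_t^b(x)-q_t(x)\lesssim1/b$ for $|x|\le b/2$.

Reflecting $\Lambda$ in a plate produces a torus $T$ with period $2L$ in $z$. Let $G$ be the Green function of $-\Delta+M^2$ on $T$. The Neumann propagator is

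$$G_N(x,y)=G(x-y)+G(x-\bar y)\le2G(x-y),\qquad x,y\in\Lambda,$$

where $\bar y$ is the mirror image of $y$. The inequality holds because $q_t^b(x)$ decreases with $|x|$.

Now average $\frac\lambda2G_N(x,x)$, together with the counterterms of order $\lambda$, across the slab. As $z$ runs over the layers, $2z$ runs over the odd sites of the circle. The average is therefore

$$\Pi_{a,\ell}(M)=\frac\lambda2\int_0^\infty\big(e^{-M^2t}Q_t-Q_t^0\big)dt,\tag{5}$$

$$Q_t=q_t^\beta(q_t^\ell)^{d-2}\Big(q_t^{2L}+\frac{o_t}L\Big),\qquad Q^0_t=q_t^{d-1}\Big(q_t+e^{-\mu^2t}\frac{o_t}L\Big).$$

In $d=3$ the integrand is $O(t^{-1/2})$ for small $t$ and $O(t^{-3/2})$ for large $t$, uniformly in $a$ and $\ell$. We may thus let $a\to0$ and $\ell\to\infty$ under the integral. Summing the images, with $R_{jk}^2=j^2\beta^2+4k^2L^2$, gives

$$\Pi(M)=\frac{\lambda}{8\pi L}\ln\frac{\mu}{2M\sinh ML}
+\frac\lambda{4\pi}\sum_{j\ge1}\Big[\sum_{k\in\mathbb Z}\frac{e^{-MR_{jk}}}{R_{jk}}+\frac{K_0(j\beta M)}{L}\Big].\tag{6}$$

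This function decreases from $+\infty$ to $-\infty$. Hence the gap equation

$$M^2=m^2+\Pi(M)\tag{7}$$

has exactly one positive solution.

Put $h=\min(L,1/M)$. The effective coupling, and in $d=3$ the size of the surface effects, are measured by

$$g=\frac{\lambda M^{d-6}}{\min(\beta,1/M)\min(2L,1/M)},\qquad
\gamma=\frac\lambda M(Mh)^{-1/50}\Big(1+\frac h\beta+|\ln\mu h|\Big).\tag{8}$$

Let $D(x)$ be the distance from $x$ to the plates, and set $\rho=\min(D,h)$ and $\varrho=h/\rho\ge1$.

A *limit theory* is a subsequential limit of the moments as $\ell\to\infty$, followed in $d=3$ by $a\to0$. By the Gaussian inequality, such limits exist whenever $\sup_x\int S(x,y)dy$ stays bounded. Their screening mass is

$$m_s=-\lim_{R\to\infty}\frac{\ln F(R)}R,\qquad F(R)=\frac1L\int_0^Ldz_x\int_{y_1-x_1\ge R}S(x,y)\,dy .$$

**Theorem 1.** *Let $d=3$, let $M$ solve (7), and put $\varepsilon=g^2+\gamma$. There are absolute constants $\varepsilon_0,C>0$ such that, if $\varepsilon\le\varepsilon_0$, the following hold for all sufficiently small $a$ and large $\ell$.*

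*(a)* $\;|S(x,y)-G_N(x,y)|\le C\varepsilon\,\dfrac{gM^2}{\lambda}\,\varrho(x)^{1/25}e^{-M|x-y|/2}$.

*(b)* $\;\int S(x,y)e^{(1-C\varepsilon)M|x-y|}dy\le C/(\varepsilon M^2)$, *and every limit theory has* $|m_s/M-1|\le C\varepsilon$.

*(c)* $\;-\lambda^{-1}M^8\iiint U_4(x,y_1,y_2,y_3)\,dy_1dy_2dy_3=1+O(g+\varepsilon)$, *and every limit theory is non-Gaussian.*

Let $\mathcal W$ be the Lambert function, defined by $\mathcal W(x)e^{\mathcal W(x)}=x$.

**Theorem 2.** *Let $d=3$ and $m^2=0$. Put $W=\mathcal W(4\pi\mu/\lambda)$ and $\delta=\lambda LW$. There are absolute constants $W_0,\delta_0,c,C>0$ such that, if $W\ge W_0$ and $\delta\le\delta_0$, then for every $\beta\in(0,\infty]$ and all sufficiently small $a$ and large $\ell$,*

$$\int S(x,y)e^{cM|x-y|}dy\le C/M^2 ,$$

*and every limit theory has $cM\le m_s\le CM$. Moreover $m_s/M\to1$ as $\beta\to0$, and at zero temperature*

$$m_s^2=\frac{\lambda}{8\pi L}\,\mathcal W\Big(\frac{4\pi\mu}\lambda\Big)\Big[1+O\big(W^{-2}+\delta^{1/3}\big)\Big].\tag{9}$$

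**Theorem 3.** *Let $d=4$ and $m^2=0$. Fix $\theta>0$ and keep $\beta/L$ in a compact subset of $(0,\infty)$. If $\lambda\to0$ and $L/a\to\infty$ with $L/a\le\lambda^{-1/2+\theta}$, then*

$$m_s^2=\frac{\lambda}{8\pi\beta L}\Big[\mathcal W\Big(\frac{4\pi}{\lambda\,\eta(2iL/\beta)^2}\Big)+o(1)\Big],\tag{10}$$

*where $\eta$ is the Dedekind function.*

## 3 The two- and four-point Schwinger functions beyond the one-loop approximation

In this section and the next we set $M=1$ and assume $\ell\ge1$. Let $v(\sigma)=\prod_i\min(\sigma,b_i)$, where the $b_i$ are the periods of $T$, and let $v=v(1)$. We divide the measure by $v$, multiply $S$, $G$ and the heat kernel $p_t$ of $T$ by $v$, and multiply $U_4$ by $v^2$. This replaces $\lambda$ by $g=\lambda/v$ in (3) and in the field equation. It also gives a ball of unit radius a measure of order one, however thin the slab is.

Functions on $\Lambda$ are extended evenly to $T$. Write $\langle x\rangle=\min(1,|x|)$, and define the residual potential

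$$Y(x)=w-1+\frac g2G_N(x,x)-\frac{g^2}6\int_\Lambda G_N(x,u)^3du .\tag{11}$$

**Proposition.** *Fix $0<s\le1/50$. Assume that $v(\sigma)\gtrsim\sigma^3v$ for $a\le\sigma\le1$, and that $g^2,a^2\le\varepsilon$. Assume also that $Y=V+P$, with $V(z)=[U(z)-U(z-a)]/a$ on the circle of length $2L$, and*

$$|U(x)-U(u)|\le\varepsilon\langle x-u\rangle^s\varrho(x)^{2s}\varrho(u)^{s/20},\qquad |P|\le\varepsilon\varrho^s .\tag{12}$$

*If $\varepsilon$ is small enough, then (a)–(c) of Theorem 1 hold, with $2s$ in place of $1/25$ and with constants depending on $s$.*

The proof occupies the rest of this section.

### 3.1 Norms and the free propagator

Divide $T$ into boxes $B$ with sides comparable to $\min(1,b_i)$. For an *index* $\alpha\in[0,1]$ and a *rate* $\kappa\ge0$, put

$$\|f\|_{\alpha,\kappa}=\sum_Be^{\kappa r(B)}\|f\|_{L^{1/\alpha}(B)} .$$

For a convolution kernel, $r$ is the distance to the origin. For a function attached to a source point $y$, it is the distance to $\{y,\bar y\}$. The inequalities of Hölder and Young, applied box by box, give the following rules.

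* A bound with index $\alpha$ implies one with any larger index.
* In a product, the indices add and the rates add.
* In a convolution at a common rate, indices $\alpha$ and $\alpha'$ give index $\alpha+\alpha'-1$.
* Multiplication by $\varrho^p$ raises the index by any chosen amount greater than $p$.

Let $\hat\kappa^2=2a^{-2}(\cosh\kappa a-1)<1$. For $0\le r\le1$ and $j=0,1,2$, we claim that

$$\big\|\langle x\rangle^r\nabla^jG\big\|_{\alpha,\kappa}\lesssim\frac1{1-\hat\kappa^2}\qquad\text{if }\ \alpha>\frac{1+j-r}3 .\tag{13}$$

To see this, write $G=\int_0^\infty e^{-t}p_t\,dt$. For $t\le1$, (4) gives

$$\|\langle x\rangle^r\nabla^jp_t\|_{\alpha,\kappa}\lesssim\sigma^{r-j}\big(v/v(\sigma)\big)^{1-\alpha}\lesssim\sigma^{r-j-3(1-\alpha)} .$$

The integral over $t$ is bounded because the exponent exceeds $-2$. For $t\ge1$, use $p_t=p_1*p_{t-1}$ and $\int p_te^{\kappa|x|}\le2d\,e^{\hat\kappa^2t}$. These give $\|\nabla^jp_t\|_{0,\kappa}\lesssim e^{\hat\kappa^2t}$, and (13) follows.

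Put $\iota=s/10$. For $\frac12\le\kappa<1$ we omit the rate from the notation and define

$$N(f)=\|f\|_{1/3+\iota}+\|\nabla f\|_{2/3+\iota}.$$

By (13), $N(G_N(\cdot,y))\lesssim(1-\hat\kappa^2)^{-1}$.

### 3.2 The Dyson–Schwinger equation

Fix $y$, and put $f=S(\cdot,y)$ and $E=S-G_N$. Integration by parts in the functional integral gives

$$(-\Delta+w)f(x)+\frac g2S(x,x)f(x)+\frac g6U_4(x,x,x,y)=\delta(x,y).$$

Inserting (3) and (11), we obtain $E(\cdot,y)=G*(-Vf+Z)$, where

$$\begin{aligned}Z(x)={}&-Pf-\frac g2E(x,x)f+\frac{g^2}6\int_\Lambda G_N(x,u)^3\,[f(u)-f(x)]\,du\\&+\frac{g^2}6\int_\Lambda(S^3-G_N^3)(x,u)f(u)\,du-\mathcal R(x),\end{aligned}\tag{14}$$

$$0\le\mathcal R(x)\le\frac{g^3}4\iint S(x,u)S(x,u')^2S(u',u)^2f(u)\,du'\,du .$$

The quantity $\mathcal R$ contains all the higher orders. Define

$$\xi=\max_{x,y}|E(x,y)|\,\varrho(x)^{-2s}e^{|x-y|/2},$$

and suppose for the moment that $\xi\le1$. We first show that

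$$\|Z\|_{3/5}\lesssim(\varepsilon+g\xi)N(f).\tag{15}$$

The first two terms of (14) are bounded by $(\varepsilon+g\xi)\varrho^{2s}f$, which satisfies (15).

For the third term, the difference $f(\cdot+u)-f$ has norm $\lesssim e^{|u|}N(f)$ at index $\frac13+\iota$. Telescoping along a lattice path shows that it has norm $\lesssim|u|e^{|u|}N(f)$ at index $\frac23+\iota$. By interpolation its norm at index $\frac12+\iota$ is $\lesssim|u|^{1/2}e^{|u|}N(f)$. Moreover $\int G^3|u|^{1/2}e^{|u|}du\lesssim1$, by (13) with $r=\frac16$, $\alpha=\frac13$ and rate $\frac12$. The third term is thus $\lesssim g^2N(f)$.

For the last two terms, put $\Gamma(x)=G(x)+e^{-|x|/2}$. Then $\|\Gamma\|_{\alpha,2/5}\lesssim1$ for $\alpha>\frac13$. Since $\xi\le1$ and $S$ is symmetric,

$$S(x,u)\le2\min\big(\varrho(x),\varrho(u)\big)^{2s}\,\Gamma(x-u).$$

The two terms are therefore bounded by constant multiples of

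$$g^2\varrho^{6s}\,\big[(e^{-|\cdot|/2}\Gamma^2)*f\big]\qquad\text{and}\qquad g^3\varrho^{6s}\,\big[\big(\Gamma\,(\Gamma^2*\Gamma^2)\big)*(\varrho^{4s}f)\big].$$

Both kernels have bounded norm at index $1$ and rate $\frac65$. For the second, give $\Gamma$ the index $\frac38$; then $\Gamma^2*\Gamma^2$ has index $\frac12$ and the kernel has index $\frac78$. The two terms consequently have index at most $\frac13+10s+3\iota<\frac35$. This proves (15).

By (13), convolution with $G$ takes index $\frac35$ to index $0$, and convolution with $\nabla G$ preserves the index.

### 3.3 The surface term

The potential $V$ is not small in absolute value, and we must use its cancellations. For any kernel $k$, summation by parts in $z$ gives

$$\big(k*(Vf)\big)(x)=-\int_T[U(u)-U(x)]\,\nabla_z\big[k(x-u)f(u)\big]\,du .$$

The constant $U(x)$ may be subtracted because the integral of a gradient vanishes. By (12),

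$$|k*(Vf)|\lesssim\varepsilon\varrho^{2s}\Big[(\langle\cdot\rangle^s|\nabla k|)*(\varrho^{\iota/2}f)+(\langle\cdot\rangle^s|k|)*(\varrho^{\iota/2}|\nabla f|)\Big].$$

We have suppressed shifts by one lattice spacing, which affect none of the bounds.

The functions $\varrho^{\iota/2}f$ and $\varrho^{\iota/2}\nabla f$ have indices $\frac13+2\iota$ and $\frac23+2\iota$. For $k=G$, (13) allows the two kernels the indices $\frac23-2\iota$ and $\frac13-2\iota$, because $2\iota<s/3$. The bracket then has index $0$. For $k=\nabla G$, the kernels have indices $1$ and $\frac23$. The bracket then has index $\frac13+2\iota$, and after multiplication by $\varrho^{2s}$ its index is still below $\frac23$.

Combining these bounds with (15), we conclude that, whenever $\xi\le1$,

$$\|\varrho^{-2s}E(\cdot,y)\|_0+N(E(\cdot,y))\le\frac{C(\varepsilon+g\xi)}{1-\hat\kappa^2}\,N(f).\tag{16}$$

### 3.4 Conclusion of the proof

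All norms are finite on the finite lattice, and $g\le\sqrt\varepsilon$. Take $\kappa=\frac12$ in (16) and use $f=G_N+E$. For small $\varepsilon$ this gives first $N(f)\lesssim1$, and then $\xi\lesssim\varepsilon+g\xi$. Hence

$$\xi\le1\quad\Longrightarrow\quad\xi\le C\varepsilon<\tfrac12 .$$

To remove the assumption $\xi\le1$, replace $(g,Y)$ by $(\omega g,\omega Y)$ with $0\le\omega\le1$, and let (11) define $w$. The hypotheses hold for every $\omega$. The quantity $\xi$ is continuous in $\omega$ and vanishes at $\omega=0$, so it can never reach $1$. This proves (a).

Next take $\kappa=1-C'\varepsilon$, with $C'$ a large constant. Since $\hat\kappa^2\le\kappa^2+a^2$, the coefficient in (16) is at most $\frac12$. Thus $N(f)\lesssim1/\varepsilon$. This is the inequality in (b), and it gives

$$F(R)\lesssim\varepsilon^{-1}e^{-(1-C'\varepsilon)R}.$$

For a lower bound on $F$, use the transfer matrix in the direction $x_1$, which is positive semidefinite. The two-point function summed over the cross-sections is a positive combination of exponentials in $y_1-x_1$. It is therefore log-convex. After $\ell\to\infty$, its tail sum $F$ is log-convex as well.

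By (a) and the symmetry of $E$, we have $\int|E(x,y)|dy\lesssim\varepsilon$. So $F$ differs by $O(\varepsilon)$ from its free value, which is $F_0(0)e^{-m_aR}$ with $F_0(0)\ge\frac12$ and $m_a\le1$. At a lattice point $R_1\in[1,2]$ this gives $F(R_1)/F(0)\ge e^{-(1+C\varepsilon)R_1}$. Log-convexity then implies

$$F(R)\ge F(0)e^{-(1+C\varepsilon)R}\qquad(R\ge R_1).$$

Both bounds on $F$ are uniform in $a$ and pass to the continuum limit. This proves (b).

Finally, $\int S(x,y)dy=1+O(\varepsilon)$ and $\int S(x,y)^2dy\lesssim1$. Integrating (3) gives

$$-\iiint U_4=g\,[1+O(\varepsilon+g)],$$

which is the formula in (c). Since $0\le-U_4\le g\mathcal T$, the tails of this integral are uniformly small. Hence $U_4$ does not vanish in any limit theory. ∎

## 4 The surface divergences in three dimensions

We now prove Theorem 1 by verifying the hypotheses of the Proposition, with $s=1/50$ and a constant multiple of $\varepsilon$. The volume condition holds because $\min(\sigma,b)\ge\sigma\min(1,b)$ for $\sigma\le1$.

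The position-dependent part of the tadpole is

$$I(z)=\frac\lambda2\int_0^\infty e^{-t}q_t^\beta q_t^\ell q_t^{2L}(2z)\,dt .$$

Let $V$ be $I+(\delta c/a)\mathbf 1_\partial$ minus its average across the slab. Then

$$P=\big[m^2+\Pi_{a,\ell}-1\big]+\Big[\frac{\lambda^2}{96\pi^2}\ln\frac1{a\lambda}-\frac{g^2}6\int_\Lambda G_N(x,u)^3du\Big].\tag{17}$$

### 4.1 The one-loop potential

Put $\lambda'=\lambda(1+h/\beta)$ and $\gamma_0=\lambda'+\lambda|\ln\mu h|$, so that $\gamma=\gamma_0h^{-s}$. Split $I=I_<+I_>$ at $t=h^2$. From (4),

$$I_<\lesssim\lambda'D^{-1}e^{-D/h}.$$

If $L>1$, (4) also gives $I_>\lesssim\lambda'(1+D)^{-2}$. If $L\le1$, the Fourier series gives $|q_t^{2L}(x)-1/(2L)|\lesssim L^{-1}e^{-ct/L^2}$ for $t\ge L^2$, so $I_>$ is a constant plus $O(\lambda'/L)$. In both cases $I=\text{const}+J$, where

$$|J|\lesssim\lambda'/\rho,\qquad\int_z^{L/2}|J|\lesssim\lambda'\big(1+\ln\varrho(z)\big)\quad(0<z\le L/2).$$

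The surface divergence cancels in the combination

$$\delta c+\int_0^{L/2}I_<\,dz=\frac\lambda4\int_0^\infty o_t\Big(\mathbf 1_{t<h^2}\,e^{-t}q_t^\beta q_t^\ell-e^{-\mu^2t}q_t^2\Big)dt .$$

Replacing $q_t^\beta q_t^\ell$ by $q_t^2$ costs $O(\lambda')$. Since $q_t^2\lesssim1/t$, the remaining expression is $O(\lambda+\lambda|\ln\mu h|)$. Therefore $c_0=\delta c+\int_0^{L/2}J$ satisfies $|c_0|\lesssim\gamma_0$.

We have $V=J+(\delta c/a)\mathbf 1_\partial-2c_0/L$. Choose its primitive to vanish on the bonds of $T$ that cross the plates. On the bonds at height $0<z\le L/2$ this primitive equals

$$c_0\Big(1-\frac{2z}L\Big)-\int_z^{L/2}J,$$

and elsewhere it is determined by reflection. Thus $|U|\lesssim\gamma_0(1+\ln\varrho)$ everywhere, and $|V|\lesssim\gamma_0/\rho$ outside the boundary layers.

If the heights of $x$ and $u$ differ by at most $\rho(x)/4$, the bound on $V$ gives

$$|U(x)-U(u)|\lesssim\gamma_0\big(\langle x-u\rangle/\rho(x)\big)^s .$$

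Otherwise $\langle x-u\rangle/\rho(x)\ge\frac14$, and the bound on $U$ gives the same estimate with an extra factor $\varrho(x)^s\varrho(u)^{s/20}$. Since $\rho^{-s}=h^{-s}\varrho^s$, the first inequality in (12) holds with constant $C\gamma$.

### 4.2 The two-loop term

By (7), the first bracket in (17) is at most $\varepsilon$ for small $a$ and large $\ell$. We show that the second bracket requires no surface counterterm.

Let $G_0(x-u)$ be the propagator of the infinite lattice, evaluated at the shortest representative of $x-u$. Put $H=G_N-G_0\ge0$. The corresponding difference of heat kernels is non-negative and has integral at most $1$. For $t\ge1$ it is bounded. For $t\le1$, the periodic images contribute $O(\sigma^{-2})$, and the reflected image contributes at most a constant times

$$\sigma^{-2}(1+h/\sigma)e^{-D/\sigma}\lesssim\sigma^{-2}\min(\varrho,1/\sigma)\le\varrho(x)^s\sigma^{s-3}.$$

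Interpolate between the integral and the supremum, with $\alpha=\frac13-2\iota$. Because $(3-s)(1-\alpha)<2$, the integral over $t$ is bounded, and $\|H(x,\cdot)\|_{L^{1/\alpha}}\lesssim\varrho(x)^s$. Using (13) with index $\frac13+\iota$, we get

$$0\le\int_\Lambda(G_N^3-G_0^3)\le3\int_\Lambda HG_N^2\lesssim\varrho^s .$$

In the original normalization, the massless lattice propagator is $1/(4\pi r)+O(a^2/r^3)$ at Euclidean distance $r\ge a$ [16]. The massive propagator $G_0$ differs from it by $O(1)$ and decays exponentially. The integration region contains a ball around $x$ of radius comparable to $b=\min(\rho,\beta)$. Hence

$$\frac{g^2}6\int_\Lambda G_0^3=\frac{\lambda^2}{96\pi^2}\ln\frac1a+O\big(\lambda^2(1+|\ln b|)\big).$$

The error is $O(g^2\varrho^s)$, since $g\gtrsim\lambda\max(1/h,1/\beta)$. Also $\lambda^2|\ln\lambda|\lesssim\lambda\le\gamma$. Therefore $|P|\lesssim\varepsilon\varrho^s$, and Theorem 1 follows. ∎

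## 5 The infrared problem for the massless field

### 5.1 Three dimensions

We restore the units and prove Theorem 2. With $y=8\pi LM^2/\lambda$, the zero temperature part of (6) is

$$\Pi_0(M)=\frac\lambda{8\pi L}\Big[W+\ln W-\ln y-\ln\frac{\sinh ML}{ML}\Big].\tag{18}$$

The last logarithm lies between $0$ and $(ML)^2/6$. The zero temperature solution $M_0$ of (7) therefore has $y=W-O(\delta)$. The thermal terms in (6) are positive, so the solution at any temperature is at least $M_0$.

We first record two bounds, valid for every trial mass $M\ge M_0$. For such masses,

$$\lambda/M\lesssim\delta^{1/2}/W,\qquad\lambda/(LM^2)\lesssim1/W,\qquad Mh\gtrsim\delta^{1/2}.$$

Also $|\ln\mu h|\lesssim W+|\ln\lambda h|$, where $\lambda h=\min(\delta/W,\lambda/M)$. Substituting in (8), and comparing the term $h/\beta$ with $g$, we find

$$\gamma\lesssim\delta^{1/3}+g\min(1,ML).\tag{19}$$

At zero temperature the second term is absent and $g\lesssim1/W$. Theorem 1 then gives (9).

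Put $\nu=W^{-1}\ln W+\delta^{1/3}$. From (18), $\Pi_0(M)/M^2\ge-C\nu$. If $\beta M\ge1$, then $g\lesssim\nu$. If $\beta M\le1$, we keep only the terms with $k=0$ and the Bessel functions in (6), and obtain

$$\frac{\Pi(M)}{M^2}\ge c\,\frac{\lambda}{\beta M^2}\Big(\ln\frac2{\beta M}+\frac1{ML}\Big)-C\nu .\tag{20}$$

In either case,

$$\Pi(M)/M^2\ge c\,g(M)-C\nu .\tag{21}$$

Now let $M$ solve (7) with $m^2=0$. Then (21) shows that $g(M)\lesssim1$. Choose a small absolute constant $g_0$. Then take $W_0$ large and $\delta_0$ small, depending on $g_0$, so that in particular $\nu\le g_0^2$. There are two cases.

*The case $ML\ge g_0^2$.* If $\beta M\ge1$, then $g\lesssim\nu$. Otherwise put $b=1/(\beta M)$. By (8) and (20),

$$g\lesssim g_0^{-2}\min\Big(\frac{\lambda b}M,\ \frac1{\ln2b}\Big)\lesssim\frac{g_0^{-2}}{|\ln\delta|}.\tag{22}$$

So $g$ is small, $\gamma$ is small by (19), and Theorem 1 applies.

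As $\beta\to0$ we have $M\to\infty$, so we are in this case and $\lambda/M\to0$. If $\beta M\ge1$, then $g=\lambda/M$; otherwise the first inequality in (22) applies. Thus $g\to0$, and then $\gamma\to0$ by (8). This proves that $m_s/M\to1$.

*The case $ML<g_0^2$.* Let $M_*$ be the smallest mass not below $M$ with $g(M_*)\le g_0$. Since $g(KM)\le g(M)/K$ for $K\ge1$, we have $M\le M_*\lesssim M/g_0$. Thus $M_*L\lesssim g_0$, and (19) gives $\varepsilon(M_*)\lesssim g_0^2$. If $M_*=M$, Theorem 1 applies directly.

Otherwise $g(M_*)=g_0$, and the massless theory may be strongly coupled. We compare it with the theory whose mass parameter is $m_*^2=M_*^2-\Pi(M_*)$. Theorem 1 applies to that theory, and by (21)

$$0<m_*^2\le(1-cg_0)M_*^2 .$$

Let $S_t$ be the two-point function at $m^2=m_*^2-t$, and put

$$n(t)=\max_x\int S_t(x,y)\,e^{g_0^2M_*|x-y|}dy .$$

We have $\int G_N\,dy=M_*^{-2}$. By Theorem 1(a), the error term and the exponential weight each change this by a relative amount $O(g_0^2)$. Hence $n(0)\le M_*^{-2}(1+Cg_0^2)$.

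The Lebowitz inequality gives

$$\partial_tS_t(x,y)=\int\Big(S_t(x,u)S_t(u,y)+\tfrac12U_4(x,y,u,u)\Big)du\le\int S_t(x,u)S_t(u,y)\,du .$$

It follows that $n'\le n^2$ almost everywhere, and so

$$\frac1{n(m_*^2)}\ge\frac1{n(0)}-m_*^2\ge(cg_0-Cg_0^2)M_*^2\gtrsim g_0M_*^2 .$$

This is the required uniform bound for the massless theory, and it gives $m_s\ge g_0^2M_*$. By the Griffiths inequality, the massless two-point function dominates $S_0$. Theorem 1(b) then gives $m_s\le2M_*$. Since $g_0$ is an absolute constant, Theorem 2 follows. ∎

### 5.2 Four dimensions

To prove Theorem 3, put

$$W=\mathcal W\Big(\frac{4\pi}{\lambda\,\eta(2iL/\beta)^2}\Big),\qquad M^2=\frac{\lambda W}{8\pi\beta L}.$$

Then $ML\to0$ and $g=4\pi/W\to0$.

We first evaluate (5) at $\ell=\infty$, using units in which $L=1$. Write the integrand as

$$e^{-M^2t}(Q_t-Q_t^0)+(e^{-M^2t}-1)Q^0_t .$$

The second term contributes $O(M^2|\ln aM|+M)=o(1)$ to the integral. The difference $Q_t-Q_t^0$ is bounded for $t\le1$. For $t\ge1$ it equals $1/(4\pi\beta t)+O(t^{-3/2})$. Both statements are uniform in $a$. By dominated convergence, we may replace this difference by its continuum value with an error $o(1)$, uniformly in $M$.

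The continuum value is a sum over images. Restoring $L$, and Poisson summing the images with $k\ne0$ over $j$, we get

$$\frac2\lambda\Pi_{a,\infty}=\frac1{12\beta^2}-\frac1{4\pi\beta L}\Big[\sum_{n\in\mathbb Z}\ln\big(1-e^{-2L\omega_n}\big)+\ln\big(1-e^{-\beta M}\big)\Big]+o(L^{-2}),$$

where $\omega_n^2=M^2+(2\pi n/\beta)^2$. The first term comes from the images with $k=0$, and the last logarithm comes from the reflected images. Using $\eta(iy)=e^{-\pi y/12}\prod_{n\ge1}(1-e^{-2\pi ny})$, as in Kronecker's limit formula, this becomes

$$\Pi_{a,\infty}=-\frac\lambda{8\pi\beta L}\Big[\ln\big(2\beta LM^2\,\eta(2iL/\beta)^2\big)+o(1)\Big]=M^2\,[1+o(g)].\tag{23}$$

The same estimate holds for all sufficiently large $\ell$.

Now return to $M=1$, so that $L^2$ is of order $\lambda W$, and take $s=\min(\theta/2,1/50)$. The restriction on the cutoff implies $a\ge L^2$ for small $\lambda$. For $a\le\sigma\le1$, the ratio $v(\sigma)/v$ is comparable to $\sigma^2\min(1,\sigma/L)^2$. The volume condition therefore holds. Also $a^2\le L^2\le g^2$ for small $\lambda$.

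Define $V$ as in section 4, with one more factor $q_t^\ell$ in $I$. The same splitting gives $I=\text{const}+O(\lambda/D^2)$. Since $|\delta c|\lesssim\lambda/a$, we have $|U|\lesssim\lambda/a$. Distinct layers are at least $a$ apart, so the first inequality in (12) holds with a constant of order

$$\lambda a^{-1-s}\lesssim\lambda^{1-(1+s)(1-\theta)}\le\lambda^{\theta/2}.$$

For the two-loop term,

$$\|G\|_{L^3}\lesssim1+\int_0^1\big(v/v(\sigma)\big)^{2/3}dt\lesssim1+(L^2/a)^{2/3}\lesssim1 .$$

Together with (23), this gives $|P|=o(g)$. The Proposition thus applies with $\varepsilon=o(g)$. We conclude that $m_s^2=M^2[1+o(1/W)]$, which is (10). ∎

## 6 Discussions and conclusions

We have studied the renormalization of the $\lambda\varphi^4$ theory between Neumann plates at finite temperature without a loop expansion. In three dimensions, in the regimes of Theorems 1 and 2, the one-loop surface counterterm is sufficient for the full theory. It needs no higher-order correction, and the quartic surface term allowed for in Ref. [11] is not required.

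The position dependence of the tadpole does not obstruct resummation. Its average across the slab generates the mass. What remains, once the surface counterterm is included, is the derivative of a small function with only a logarithmic singularity, and section 3.3 controls its effect.

The plates do change the answer. In (18), the logarithm produced by dimensional reduction combines with the logarithm of the surface renormalization. As a result, the Lambert factor in (9) is independent of $L$.

Dirichlet conditions are obtained by replacing $\delta c/a$ in (1) by $2/a^2$. This increases $w$. By the Griffiths inequality, our upper bounds on the moments and our lower bounds on $m_s$ hold for Dirichlet plates as well.

Some questions remain open. As in Ref. [13], we obtain continuum limits along subsequences and do not prove their uniqueness. At the intermediate temperatures where $g$ is not small, Theorem 2 determines the mass only up to constant factors. Theorem 3 covers a growing but restricted range of cutoffs. At $L/a\sim\lambda^{-1/2}$ the omitted two-loop bulk counterterm, of order $\lambda^2/a^2$, becomes comparable to $\lambda/L^2$, so a wider range should require counterterms beyond one loop.
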